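# A two-point proof of monotonicity for mixed semilinear problems in triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yao proved symmetry and monotonicity theorems for positive solutions of $\Delta u+f(u)=0$ in a triangle with one Dirichlet side and two Neumann sides. We give a short proof that treats all triangles at once, by maximizing $u(y)-u(x)$ over a one-parameter family of sets of pairs. The proof also removes their angle restriction in the obtuse case.

## 1. Results

Let $\Omega$ be an open triangle with vertices $0,A_1,A_2$ and angle $\gamma$ at $0$. Let $S_i$ be the open side from $0$ to $A_i$, with direction $e_i=A_i/|A_i|$ and inward unit normal $n_i$. Let $\Gamma=[A_1,A_2]$, and let the constant vector $\nu$ be its outward unit normal. For a locally Lipschitz $f$, we consider solutions $u\in C^2(\Omega)\cap C^1(\Omega\cup S_1\cup S_2)\cap C(\overline\Omega)$ of

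$$
\Delta u+f(u)=0,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\qquad \partial_{n_i}u=0\ \text{ on }S_i\quad(i=1,2).\tag{1}
$$

**Theorem 1.** *Let $u$ solve (1), and label the vertices so that $|A_1|\le|A_2|$.*

* **(a)** *If $\gamma\le\pi/2$ or $|A_1|=|A_2|$, then $\partial_\nu u<0$ in $\Omega$, and $0$ is the only maximum point of $u$.*
* **(b)** *If $|A_1|=|A_2|$, then $u$ is symmetric about the bisector of the angle at $0$.*
* **(c)** *In every triangle, $\partial_{n_2}u<0$ in $\Omega$.*
* **(d)** *If $\gamma>\pi/2$ and $|A_1|<|A_2|$, then $0$ is not a local maximum point, and all maximum points lie on $S_2$.*

**Theorem 2.** *Let $u>0$ be the first mixed eigenfunction, so that $f(u)=\mu u$. In case (a), $u$ has no non-vertex critical point in $\overline\Omega$. In case (d) it has exactly one, which is a nondegenerate maximum on $S_2$.*

### Previous work

To my knowledge, the best results for general $f$ are those of Li and Yao [LY, Theorems 1.2–1.4]. They proved the monotonicity and symmetry statements for non-obtuse $\gamma$ and for isosceles triangles. For obtuse $\gamma$ they obtained (c) and (d) under the condition

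$$
\max\{\alpha,\beta\}\ge\min\{\pi/4,\ 2\alpha+2\beta-\pi/2\}\tag{2}
$$

on the other two angles $\alpha,\beta$. They left the remaining triangles open, for example $\alpha=40^\circ$, $\beta=35^\circ$. Theorem 2 is also theirs (see [LY, Theorem 1.5 and Corollary 1.6]).

Related results on the first eigenfunction are due to Hatcher [H], Aldeghi and Rohleder [AR], and Chen, Gui and Yao [CGY]. Bucur and Fragalà [BF] treat the eigenfunction and the torsion function by concavity, when no angle is obtuse.

The proof in [LY] develops the moving plane method of [GNN, BP, BN]. It uses truncated moving domains, inductions on the angle of the moving line, and separate arguments for several ranges of the angles of $\Omega$. It relies on Serrin's corner lemma, Hartman–Wintner asymptotics and corner expansions.

### What is new

The proof below is new, as is the removal of (2). All the monotonicity and symmetry statements follow from one comparison principle, Proposition 3. Its proof consists of two lemmas and a single continuity argument, and needs none of the tools just listed. Theorems 1 and 2 together contain Theorems 1.2–1.5 and Corollary 1.6 of [LY].

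The main observation concerns the perpendicular bisector of two points $x,y$ with $|y|>|x|$. Its distance from the vertex $0$ is

$$
\frac{|y|^2-|x|^2}{2|y-x|}.
$$

Pushing one of the points inward from a Neumann side leaves the numerator unchanged to first order and decreases the denominator. So if we compare $u(x)$ and $u(y)$ simultaneously for all bisectors at distance at least $\lambda$ from $0$, with normals in a suitable cone, the Neumann sides cause no obstruction.

Two-point maximum principles are classical; see [K, AC]. The idea of a family of mirrors preserved by boundary pushes comes from mirror couplings of reflected Brownian motions [BB, AB], although no probability is used here. Lemma 4 plays the role of the narrow-domain principle of [BN].

### Standard facts

Let $L$ be a Lipschitz constant of $f$ on $[0,\max u]$. Theorem 1 uses only the following two facts from [GT].

**Interior regularity.** The even extension of $u$ across $S_i$ solves the same equation. It therefore lies in $W^{3,p}_{\rm loc}$ for all finite $p$, and in particular is $C^2$. For each constant vector $e$, we have $|\Delta\partial_eu|\le L|\partial_eu|$ almost everywhere.

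**Strong maximum principle and Hopf's lemma** [GT, Theorem 9.6 and Lemma 3.4]. Let $h\in W^{2,2}_{\rm loc}$ satisfy $h\ge0$ and $\Delta h\le Lh$ in a connected open planar set. Then $h>0$ or $h\equiv0$. If $h>0$ is $C^2$ up to a flat piece of the boundary and vanishes at a point of that piece, then its inward normal derivative there is positive.

## 2. The comparison principle

Call a closed convex cone $K\subset\{v:v\cdot\nu\ge0\}$ *admissible* if the following hold for $i=1,2$.

* **(K1)** If some $v\in K$ has $v\cdot e_i>0$, then $e_i\in K$.
* **(K2)** If $x\in S_i$, $y\in\overline\Omega$, $|y|>|x|$, and $v=y-x\in K$ has $v\cdot e_i<0$, then $v$ is an interior point of $K$.

For example, if $\gamma\le\pi/2$, then

$$
K_1=\{v:\ v\cdot\nu\ge0,\ v\cdot e_1\ge0,\ v\cdot e_2\ge0\}
$$

is admissible: it contains $e_1$ and $e_2$, and (K2) is vacuous. In this section we do not assume $|A_1|\le|A_2|$.

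**Proposition 3.** *Let $u$ solve (1) and let $K$ be admissible. Then:*

1. *$u(y)\le u(x)$ whenever $x,y\in\Omega$, $y-x\in K$ and $|y|\ge|x|$;*
2. *$\partial_eu(z)<0$ whenever $z\in\Omega$, $e\in K$ and $z\cdot e>0$;*
3. *$\partial_{e_i}u<0$ on $S_i$ whenever $e_i\in K$.*

For $\lambda>0$, define

$$
P_\lambda=\bigl\{(x,y)\in(\overline\Omega\setminus\{0\})^2:\ y-x\in K,\ \ |y|^2-|x|^2\ge2\lambda|y-x|\bigr\}.
$$

When $x\ne y$, the last inequality reads

$$
\frac{x+y}{2}\cdot\frac{y-x}{|y-x|}\ge\lambda.\tag{3}
$$

The sets $P_\lambda$ decrease as $\lambda$ increases. For $\lambda>R:=\max|A_i|$, they contain only pairs with $x=y$.

Call a pair $(x,y)$ *bad* if $u(y)>u(x)$. We will show that no $P_\lambda$ contains a bad pair. The first lemma reduces this to a fixed compact subset of $\Omega$.

**Lemma 4.** *There is a compact set $E\subset\Omega$, independent of $\lambda$, such that if $P_\lambda$ contains a bad pair, then it contains a bad pair in $E\times E$.*

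*Proof.* Let $d_0,d_1,d_2$ be the distances to the lines containing $\Gamma,S_1,S_2$. Put

$$
\psi=\varepsilon(d_1+d_2)+\varepsilon^2\bigl(d_0^{3/2}+d_1^{3/2}+d_2^{3/2}\bigr)\in C^1(\overline\Omega).
$$

Since $\partial_{n_i}(d_1+d_2)=1-\cos\gamma>0$, we can fix $\varepsilon>0$ so small that $0\le\psi\le\frac14$ and $\partial_{n_i}\psi>0$ on $S_i$. The function $\Delta\psi=\frac34\varepsilon^2\sum_j d_j^{-1/2}$ is positive and tends to infinity at $\partial\Omega$. Hence

$$
E=\{z\in\Omega:\Delta\psi(z)\le L\}
$$

is compact.

Suppose that $m:=\sup_{P_\lambda}\bigl(u(y)-u(x)\bigr)>0$. On $P_\lambda$ consider

$$
G(x,y)=u(y)-u(x)+m\psi(x)+m\psi(y)+\eta\log(|x|/R),
$$

where $\eta>0$ is so small that $\sup G>m/2$. Since $G\to-\infty$ as $x\to0$, and $|y|\ge|x|$ on $P_\lambda$, the supremum is attained at some $(x,y)\in P_\lambda$. This pair is bad, because $u(y)-u(x)\ge G(x,y)-m/2>0$. In particular $v:=y-x\ne0$ and $|y|>|x|$.

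*Neither point lies on $\Gamma$.* We have $u(y)>0$, so $y\notin\Gamma$. Since $x\cdot\nu\le y\cdot\nu$, also $x\notin\Gamma$.

*Neither point lies on $S_i$.* Suppose at least one does. Move each of the points that lies on $S_i$ by $sn_i$, with $s>0$ small. Both $u$ and $\log|\cdot|$ have zero normal derivative on $S_i$, while $\partial_{n_i}\psi>0$. So the move increases $G$. We obtain a contradiction by checking that the pair stays in $P_\lambda$.

If both points move, then $y-x$ and $|y|^2-|x|^2$ are unchanged.

If only one moves, then $v\cdot n_i\ne0$, and $v$ moves at unit speed straight toward its projection $(v\cdot e_i)e_i$. Thus $|v|$ decreases at a positive rate, whereas $|y|^2-|x|^2$ changes only by $\pm s^2$. So the inequality defining $P_\lambda$ persists. The vector $v$ also stays in $K$:

* If $v\cdot e_i\ge0$, its projection lies in $K$ by (K1), and $K$ is convex.
* If $v\cdot e_i<0$, then $y\notin S_i$, because $|y|>|x|$ gives $v\cdot y>0$. So $x\in S_i$, and (K2) applies.

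*Both points lie in $E$.* We now know that $x,y\in\Omega$. Let $\sigma$ be the reflection exchanging them. For $z$ near $y$, the pair $(\sigma z,z)$ has the same bisector and direction as $(x,y)$, so it lies in $P_\lambda$ by (3). Hence $z\mapsto G(\sigma z,z)$ has a local maximum at $y$. Taking its Laplacian, and using that $\log|\cdot|$ is harmonic, we get

$$
m\bigl(\Delta\psi(x)+\Delta\psi(y)\bigr)\le f(u(y))-f(u(x))\le Lm.
$$

Therefore $x,y\in E$. ∎

The second lemma turns weak inequalities into strict ones.

**Lemma 5.** *Let $\lambda>0$, and suppose that no $P_{\lambda'}$ with $\lambda'>\lambda$ contains a bad pair.*

* **(i)** *If $e_i\in K$, then $\partial_{e_i}u(p)<0$ for all $p\in S_i$ with $|p|>\lambda$.*
* **(ii)** *Let $e\in K$ be a unit vector such that the line $T=\{z\cdot e=\lambda\}$ meets $\Omega$, and let $\sigma$ be the reflection in $T$. Then $\partial_eu<0$ on $T\cap\Omega$, and*
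$$
w:=u\circ\sigma-u>0\quad\text{in}\quad D:=\{z\in\Omega:\ z\cdot e>\lambda,\ \sigma z\in\Omega\}.
$$

*Proof.* (i) Let $\Sigma=\Omega\cap\{z\cdot e_i>\lambda\}$. The hypothesis, applied to the pairs $(z,z+se_i)$, gives $\partial_{e_i}u\le0$ in $\Sigma$. Suppose $\partial_{e_i}u(p)=0$. After even reflection across $S_i$, the strong maximum principle gives $\partial_{e_i}u\equiv0$ in $\Sigma$. But the ray from any $z\in\Sigma$ in direction $e_i$ stays in $\Sigma$ until it reaches $\Gamma$. Hence $u(z)=0$, a contradiction.

(ii) The set $D$ is open, convex and nonempty. Applying the hypothesis to $(\sigma z+se,z)$ and letting $s\downarrow0$ gives $w\ge0$ in $D$. Also $\Delta w\le Lw$ in $D$, and $\partial_ew=-2\partial_eu$ on $T\cap\Omega$. By the strong maximum principle and Hopf's lemma, it suffices to exclude $w\equiv0$.

Suppose $w\equiv0$, so that $\partial_eu=0$ on $T\cap\Omega$. The line $T$ separates $0$ from $A_1$ or $A_2$, so it meets $S_1$ or $S_2$. At any $p\in T\cap S_i$ we have $e\cdot e_i=\lambda/|p|>0$, so $e_i\in K$ by (K1). The Neumann condition gives

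$$
0=\partial_eu(p)=(e\cdot e_i)\,\partial_{e_i}u(p).
$$

By (i), this forces $|p|\le\lambda$, that is, $e=e_i$. So, after relabelling, $e=e_1$ and $T$ misses $S_2$. The chord $T\cap\overline\Omega$ then joins $p=\lambda e_1\in S_1$ to a point $q\in\Gamma\setminus\{A_1\}$. There are two cases.

If $2\lambda<|A_1|$, then $\sigma(0)=2\lambda e_1\in S_1$, and $u=u\circ\sigma$ in $\Omega$ near $0$. By the Neumann conditions and continuity, $\nabla u(2\lambda e_1)$ is parallel to both $S_1$ and $\sigma(S_2)$. It therefore vanishes, contradicting (i).

If $2\lambda\ge|A_1|$, then $\sigma A_1\in[0,A_1)$, and the open triangle $pA_1q$ lies in $D$. Hence $u=0$ on the segment $[\sigma A_1,q]$. Since $u>0$ in $\Omega$, this segment must be the side $[0,A_2]$. Then $A_2\in T$, so $|A_2|>\lambda$, and $e_2\in K$ by (K1). Now $u=0$ on $S_2$ contradicts (i). ∎

**Proof of Proposition 3.** Let $\lambda$ be the infimum of those $\lambda'>0$ for which $P_{\lambda'}$ contains no bad pair. Suppose $\lambda>0$. Lemma 5 applies to this $\lambda$.

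Take $\lambda_k<\lambda$ with $\lambda_k\to\lambda$. By Lemma 4 there are bad pairs $(x_k,y_k)\in P_{\lambda_k}\cap(E\times E)$. Along a subsequence,

$$
x_k\to x\in\Omega,\qquad y_k\to y\in\Omega,\qquad \frac{y_k-x_k}{|y_k-x_k|}\to e\in K.
$$

For the $k$-th pair, the left side of (3) lies in $[\lambda_k,\lambda]$. So, in the notation of Lemma 5(ii), $(x+y)/2\in T\cap\Omega$ and $x=\sigma y$. If $x\ne y$, then $y\in D$ and $w(y)\le0$. If $x=y$, the mean value theorem gives $\partial_eu(x)\ge0$. Both conclusions contradict Lemma 5(ii).

Hence no $P_\lambda$ with $\lambda>0$ contains a bad pair. This is statement 1 for $|y|>|x|$. For $|y|=|x|$, replace $x$ by $x+s(y-x)$ and let $s\downarrow0$. Statements 2 and 3 follow from Lemma 5, which now applies to every $\lambda>0$. ∎

## 3. Proof of Theorem 1

From now on $|A_1|\le|A_2|$. We use three cones:

| Case | Cone |
|---|---|
| $\gamma\le\pi/2$ | $K_1=\{v\cdot\nu\ge0,\ v\cdot e_1\ge0,\ v\cdot e_2\ge0\}$ |
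| $\lvert A_1\rvert=\lvert A_2\rvert$ | $K_2=\{v\cdot\nu\ge0\}$ |
| $\gamma>\pi/2$ | $K_3=\{v\cdot\nu\ge0,\ v\cdot e_2\le0\}$ |

We have seen that $K_1$ is admissible. For the other two, observe that if $S_i$ is a longest Neumann side, then

$$
x\in S_i,\quad y\in\overline\Omega,\quad |y|>|x|\quad\Longrightarrow\quad (y-x)\cdot\nu\ne0.\tag{4}
$$

Indeed, if $x=tA_i$ and $(y-x)\cdot\nu=0$, then $y\in[tA_1,tA_2]$, so $|y|\le t|A_i|=|x|$.

The cone $K_2$ contains $e_1$ and $e_2$, and (4) gives (K2) for both sides.

The cone $K_3$ contains $e_1$, and (K1) is vacuous for $i=2$. Condition (K2) for $i=2$ follows from (4). For $i=1$ it is vacuous: $y$ is a nonnegative combination of $e_1$ and $e_2$, so $v\cdot y>0$ and $v\cdot e_2\le0$ force $v\cdot e_1>0$.

Thus each cone is admissible in its case.

**(a)** The relevant cone, $K_1$ or $K_2$, contains $\nu$, and $z\cdot\nu>0$ in $\Omega$. Proposition 3(2) gives $\partial_\nu u<0$. The cone also contains $e_1$, $e_2$ and all directions between them. By Proposition 3(2) and (3), $u$ decreases strictly along every segment from $0$ to $\Gamma$.

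**(b)** If $x,y\in\Omega$ are mirror images in the bisector, then $|x|=|y|$ and $\pm(y-x)\in K_2$. Proposition 3(1) gives $u(x)=u(y)$.

**(c)** We have $n_2\cdot e_2=0$ and $n_2\cdot e_1>0$. Also $n_2\cdot\nu$ is the cosine of the angle at $A_2$, which is acute because $|A_1|\le|A_2|$. So $n_2$ belongs to the relevant cone, $K_1$ or $K_3$. Since $z\cdot n_2>0$ in $\Omega$, Proposition 3(2) applies.

**(d)** By (c) and Proposition 3(3), no maximum point lies in $\Omega\cup S_1$. None lies on $\Gamma$. It remains to show that $0$ is not a local maximum point.

Use polar coordinates with $\theta=0$ on $S_1$ and $\theta=\gamma$ on $S_2$. Let $\sigma$ be the reflection $\theta\mapsto\gamma-\theta$. For $0<\theta<\gamma/2$, the vector $z-\sigma z$ is a positive multiple of $e_1-e_2$. We have $(e_1-e_2)\cdot e_2<0$, and $(e_1-e_2)\cdot\nu>0$ because $|A_1|<|A_2|$. Thus $z-\sigma z\in K_3$, and $\sigma$ maps $\overline\Omega\cap\{0<\theta<\gamma/2\}$ into $\Omega$.

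By Proposition 3(1), $w=u\circ\sigma-u\ge0$ in $\Omega\cap\{0<\theta<\gamma/2\}$. It is positive at the points of $\Gamma$ with $0<\theta<\gamma/2$. So $w>0$, by the strong maximum principle.

Put $\omega=\pi/\gamma<2$ and $t=\log r$. For small $r$, define

$$
g(t)=\int_0^{\gamma/2}w(r,\theta)\cos(\omega\theta)\,d\theta>0,\qquad
a(t)=\int_0^\gamma\bigl(u(0)-u(r,\theta)\bigr)\,d\theta.
$$

Both tend to $0$ as $t\to-\infty$. We have $r^2\Delta=\partial_t^2+\partial_\theta^2$. Integrating by parts in $\theta$, with the Neumann conditions and $w(r,\gamma/2)=0$, gives

$$
g''\le(\omega^2+Lr^2)\,g,\qquad a''=r^2\int_0^\gamma f(u)\,d\theta=O(r^2).
$$

The second relation and $a(-\infty)=0$ imply $a=O(r^2)$.

Fix $\kappa\in(\omega,2)$, and choose $t_0$ so that $g''\le\kappa^2g$ for $t\le t_0$. Choose $c>0$ so that $\varphi=g-cr^\kappa$ vanishes at $t_0$. Since $\varphi''\le\kappa^2\varphi$, the function $\varphi$ has no negative minimum on $(-\infty,t_0)$. As $\varphi(-\infty)=0$, it follows that $g\ge cr^\kappa$ there.

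If $0$ were a local maximum point, then near $0$ we would have $u(0)-u\ge0$ and $w\le u(0)-u$. Hence $cr^\kappa\le g\le a=O(r^2)$, which is impossible since $\kappa<2$. ∎

## 4. Proof of Theorem 2

By Hopf's lemma, $\partial_\nu u<0$ on the open side $(A_1,A_2)$. In case (a), Proposition 3 excludes all other non-vertex critical points. In case (d), it confines them to $S_2$, where there is at least one by Theorem 1(d). We prove uniqueness and nondegeneracy by a standard nodal argument, as in [CC].

We use one more classical fact [G, §4.4]. If the Neumann–Neumann angle is less than $\pi$ and both mixed angles are less than $\pi/2$, then the eigenfunction lies in $W^{2,p}(\Omega)$ for some $p>2$, and hence in $C^1(\overline\Omega)$. This applies in case (d). The boundary conditions then force $\nabla u=0$ at the three vertices.

Choose coordinates $(s,t)$ with $e_2=(1,0)$ and $n_2=(0,1)$. Extend $u$ evenly in $t$ to the closed quadrilateral $Q$ formed by $\overline\Omega$ and its mirror image. The function $h=u_s$ is even in $t$ and solves $\Delta h+\mu h=0$ in the interior of $Q$. Moreover,

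$$
h=\cos\gamma\;\partial_{e_1}u>0\ \text{ on }S_1,\qquad h=(\nu\cdot e_2)\,\partial_\nu u<0\ \text{ on }(A_1,A_2).
$$

Every component $U$ of $\{z\in Q:h(z)\ne0\}$ meets $\partial Q$. Otherwise $h\mathbf 1_U$ would vanish on $\partial Q$ and have Rayleigh quotient $\mu$. It would then be a multiple of $u$, the positive ground state of the doubled mixed problem. This is impossible because $u>0$ on $S_1$. It follows that the disjoint sets

$$
N_+=\{h>0\}\cup\{0\},\qquad N_-=\{h<0\}\cup\{A_2\}
$$

are both path connected.

Let $p\in S_2$ be a zero of $h$. By evenness, $h_t(p)=0$. We claim that $h_s(p)<0$.

Suppose $h_s(p)=0$. The first nonzero Taylor term of the analytic function $h$ at $p$ is then a harmonic polynomial of degree at least two. So there are four short segments issuing from $p$ on which $h$ has alternating signs. An arc in $N_+$ joining the two positive segments closes up through $p$ to a Jordan curve in $N_+\cup\{p\}$. This curve separates the two negative segments, contradicting the connectedness of $N_-$.

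Suppose $h_s(p)>0$. Then there are points $p_-,p_+\in S_2$ with $h(p_-)<0<h(p_+)$, in the order $0,p_-,p_+,A_2$. Join $0$ to $p_+$ in $N_+$, and $p_-$ to $A_2$ in $N_-$. Replacing $t$ by $|t|$, we may take both paths in $\overline\Omega$. Their endpoints alternate on $\partial\Omega$, so the paths meet, which is again a contradiction.

Thus $u_{ss}<0$ at every zero of $u_s$ on $S_2$, so there is only one such zero. On $S_2$ we also have $u_{st}=0$. Finally, $u_{tt}<0$ there, by Hopf's lemma applied to $-u_t$, which is positive in $\Omega$ by Theorem 1(c). The Hessian at the critical point is therefore negative definite. ∎
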